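\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\LIS}{\mathrm{LIS}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1. }}{\ \rule{0.5em}{0.5em}\par\bigskip}

\begin{document}

\title{The limit law of the longest increasing subsequence of Brownian separable permutons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adhikari, Borga, Budzinski, Da Silva and S\'enizergues proved that the length of the longest increasing subsequence of $n$ points sampled from the Brownian separable permuton with parameter $p$, divided by $n^{\alpha(p)}$, converges to a random variable $X(p)$. They asked for its distribution. We show that the moments of $X(p)$ of orders $-(2k-1)/(2\alpha)$ obey an explicit quadratic recursion. This determines the law up to a scale factor, which is in turn the limit of an explicit sequence. We also obtain exact equivalents for both tails, and prove the conjectures that the law is absolutely continuous and that different parameters give different laws. The method is to study a quadratic equation whose linear part can be read along a baseline onto which subtrees immigrate. Their longest increasing subsequences add up to a stable subordinator, whose generator we invert.
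\end{abstract}

\textbf{A.M.S. Classification.} 60C05, 60J80, 60G52, 45G05.

\section{Introduction and main results}

We are interested in the length $\LIS$ of a longest increasing subsequence of a large random separable permutation. Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP} discovered that uniform separable permutations have a random limit shape. It belongs to a family $\mu_p$, $0<p<1$, of random measures on the unit square, the \textit{Brownian separable permutons} (see \cite{Maazoun}). Let $\sigma_n$ be the permutation induced by $n$ independent points sampled from $\mu_p$. Sublinear growth of $\LIS(\sigma_n)$ was established in \cite{BBDFGMP}, and power-law bounds in \cite{BDG}. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} then found an exponent $\alpha=\alpha(p)$ such that
\[
n^{-\alpha}\LIS(\sigma_n)\overset{\text{a.s.}}{\rightarrow}X=X(p)\quad\text{as }n\to\infty .
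\]
The same limit governs the largest clique of the Brownian cographon. Up to a constant factor, it is conjectured in \cite{ABBDS} to govern uniform separable permutations and uniform cographs as well; see also the survey \cite{BFW}. The law of $X$ is thus the counterpart, for these models, of the Tracy--Widom law for uniform permutations \cite{BDJ}.

It is shown in \cite{ABBDS} that $X$ is positive, finite, non-deterministic and a function of $\mu_p$. Sections 1.1 and 1.3 of that paper pose the problem of identifying its distribution, ask about its mean and its tails, and conjecture that the laws of the $X(p)$ are absolutely continuous and pairwise distinct. We know of no later progress on these questions, and our goal is to answer them.

A heuristic picture for our computations comes from the work of Haas \cite{Haas} on fragmentations with a large initial mass. There, the genealogical tree is seen as a baseline on which smaller trees are grafted. When the mass tends to infinity, these trees form a Poisson immigration process and their total mass becomes a stable subordinator. We measure each immigrant by its longest increasing subsequence instead of its mass. This gives a stable subordinator with index $1/(2\alpha)$. Its generator, with a suitable killing, is the linear part of a quadratic equation for the law of $X$, and it acts diagonally on power functions.

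Here is the plan. Subsection 1.1 recalls the model and Subsection 1.2 contains our statements. The moments are computed in Section 2. Sections 3 and 4 treat the lower and the upper tail. Section 5 relates $X(p)$, for small $p$, to the height of the Brownian continuum random tree. Absolute continuity, whose proof is independent of the rest, is left to an Appendix.

\subsection{Signed trees}

Fix $p\in(0,1)$. Let $T$ be a Galton--Watson tree in which each vertex has $0$ or $2$ children, with probability $1/2$ each. Its internal vertices carry independent signs, $\oplus$ with probability $p$ and $\ominus$ otherwise. Its number of leaves $N$ satisfies
\begin{equation}
E[s^N]=1-\sqrt{1-s},\qquad P(N=n)\sim (2\sqrt{\pi})^{-1}n^{-3/2}. \label{size}
\end{equation}
For a signed tree $\mathbf t$, set $L(\mathbf t)=1$ if $\mathbf t$ is a single leaf. Otherwise let $\mathbf t_1,\mathbf t_2$ be the two subtrees of the root, and set $L(\mathbf t)=L(\mathbf t_1)+L(\mathbf t_2)$ if the root has sign $\oplus$, and $L(\mathbf t)=L(\mathbf t_1)\vee L(\mathbf t_2)$ if it has sign $\ominus$. Equivalently, $L(\mathbf t)$ is the largest size of a \textit{positive} set of leaves, that is, a set any two elements of which branch at a $\oplus$ vertex.

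We write $L=L(T)$, and $L_n$ for a variable distributed as $L$ given $N=n$. Then $L_n$ has the law of $\LIS(\sigma_n)$ (\cite{ABBDS}, Section 1.1). In particular it is stochastically increasing in $n$. The only other fact that we take from \cite{ABBDS} is the following.

\begin{theorem}[\cite{ABBDS}, Theorem 1.1]\label{ThKnown}
Let $\gamma$ be the unique solution in $(1/2,1)$ of
\begin{equation}
1-p+p\,\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}=0, \label{exponent}
\end{equation}
and let $\alpha=1/(2\gamma)$. Then $n^{-\alpha}\LIS(\sigma_n)$ converges a.s. to a variable $X$ with values in $(0,\infty)$.
\end{theorem}

Equation (\ref{exponent}) is that of \cite{ABBDS}, rewritten with the duplication formula.

\subsection{Main results: the law of $X$}

For integers $i,j\geq0$, set
\[
K_{i,j}:=1-p+p\,\frac{\Gamma(1+(2i-1)\gamma)\,\Gamma(1+(2j-1)\gamma)}{\Gamma(1+(2i+2j-2)\gamma)} .
\]
Thus (\ref{exponent}) says that $K_{0,0}=0$, while all other $K_{i,j}$ are positive. Define
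\begin{equation}
a_1:=\frac{\pi}{2K_{0,1}},\qquad a_k:=\frac{1}{2K_{0,k}}\sum_{i=1}^{k-1}K_{i,k-i}\,a_i\,a_{k-i},\quad k\geq2. \label{reca}
\end{equation}
Let also $q_0:=1$ and, for $k\geq1$, let $q_k$ be the positive root of the quadratic equation
\begin{equation}
(1-p)q_k^2+p\sum_{i=0}^{k}q_iq_{k-i}=p\sum_{i=0}^{k-1}q_iq_{k-1-i}. \label{recq}
\end{equation}

\begin{theorem}\label{ThMoments}
The limit $M:=\sqrt{\pi}\lim_{k\to\infty}k^{\gamma}q_k$ exists in $(0,\infty)$. One has $E[X^{\gamma}]=M$ and
\[
E\big[X^{-(2k-1)\gamma}\big]=\frac{(2k-1)\,k!\,a_k}{M^{2k-1}},\qquad k\geq1 .
\]
The law of $X$ is the only law on $(0,\infty)$ with these moments.
\end{theorem}

\noindent\textbf{Example.} The case $k=1$ reads
\[
E[X^{\gamma}]\,E[X^{-\gamma}]=\frac{\pi}{2}\left(1-p+\frac{p\pi\gamma}{\sin\pi\gamma}\right)^{-1},
\]
which is about $1.028$ for $p=1/2$.

\begin{theorem}\label{ThTails}
$\mathrm{(i)}$ The limit $\tau:=M^2\lim_{k\to\infty}a_k/a_{k+1}$ exists in $(0,\infty)$ and, as $x\to0$,
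\[
P(X\leq x)\sim\frac{2M(2\gamma\tau)^{\gamma}}{\Gamma(\gamma)\,|\cos\pi\gamma|}\;x^{-\gamma(2\gamma+1)}\exp\big(-\tau x^{-1/\alpha}\big).
\]
$\mathrm{(ii)}$ There are constants $C_+,\tau_+\in(0,\infty)$ such that, as $x\to\infty$,
\[
P(X>x)\sim C_+\,x^{-1/(2-2\alpha)}\exp\big(-\tau_+x^{1/(1-\alpha)}\big).
\]
\end{theorem}

The constants in (ii) can be read from (\ref{final}) below. Each tail determines $\alpha$, and $\alpha$ determines $p$ by (\ref{exponent}). Hence:

\begin{corollary}
If $p\neq p'$, then $X(p')$ is not distributed as a constant multiple of $X(p)$.
\end{corollary}

\begin{proposition}\label{PropAC}
The law of $X$ is absolutely continuous.
\end{proposition}

Theorem \ref{ThMoments} comes from an integro-differential equation, which also yields the mean.

\begin{corollary}\label{CorMean}
The series
\[
U(z):=\frac1{\sqrt\pi}\Big(Mz^{-\gamma}+\sum\nolimits_{k\geq1}(-1)^{k+1}a_k(z^{\gamma}/M)^{2k-1}\Big)
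\]
converges for small $z>0$ and extends analytically to $(0,\infty)$. There it solves $p(U*U)'+(1-p)U^2=1$, where $*$ denotes convolution on $(0,\infty)$. Moreover,
\[
\lim_{n\to\infty}n^{-\alpha}E[\LIS(\sigma_n)]=E[X]=\frac{2\sqrt\pi}{\Gamma(\alpha-1/2)}\int_0^\infty(U(z)-1)\,\dd z .
\]
\end{corollary}

We do not have closed forms for $M$, $\tau$, $\tau_+$, $C_+$ or $E[X]$. These numbers are determined by (\ref{reca}) and (\ref{recq}), but through limits and integrals.

\section{The moments}

Set $Q(x):=P(L>x)$. This tail already plays a central role in \cite{ABBDS}. The estimates on it that we need are deduced below from Theorem \ref{ThKnown}. The letter $C$ denotes positive finite constants which may change from line to line.

\subsection{Heuristic description}

Distinguish a leaf of $T$ and call baseline the path joining it to the root. The subtrees grafted on the baseline are independent copies of $T$. We will see that $Q(x)\sim cx^{-\gamma}$ for some $c>0$. So, if we divide distances by $\sqrt n$ and values of $L$ by $n^\alpha$, these subtrees form in the limit a Poisson immigration process, as in \cite{Haas}. Immigrants with value $y$ arrive at rate $c\gamma y^{-1-\gamma}\dd y$, each with an independent sign.

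To test whether the whole tree has value at most $z$, leave the root with a budget $z$. An immigrant whose value exceeds the current budget makes the test fail. Any other immigrant is deducted from the budget if its sign is $\oplus$, and is ignored otherwise. The budget is therefore $z$ minus a $\gamma$-stable subordinator, with killing. Its generator is $-\mathcal L$, where
\[
\mathcal Lw(z):=cz^{-\gamma}w(z)+pc\int_0^z(w(z)-w(z-y))\,\gamma y^{-1-\gamma}\dd y .
\]
For $\rho>-1$ one has
\begin{equation}
1+\int_0^1(1-(1-y)^{\rho})\,\gamma y^{-1-\gamma}\dd y=\frac{\Gamma(1-\gamma)\Gamma(1+\rho)}{\Gamma(1+\rho-\gamma)}, \label{beta}
\end{equation}
by integration by parts when $\rho>0$ and by analyticity in general. Thus $\mathcal L$ sends $z^{(2k-1)\gamma}$ to $cK_{0,k}z^{(2k-2)\gamma}$.

A $k$-th moment of the mass involves $k$ distinguished leaves. Their common baseline ends when they split into two groups. In (\ref{reca}), the factor $1/K_{0,k}$ accounts for the baseline and $K_{i,k-i}$ for the split. The proof below handles all $k$ at once, through a generating function.

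\subsection{Uniform estimates}

\begin{lemma}\label{LemQ}
$Q(x)\leq Cx^{-\gamma}$ for all $x>0$.
\end{lemma}

\begin{proof}
Each of the $2^h$ possible vertices at height $h$ is a leaf of $T$ with probability $2^{-h-1}$. Given this event, the $h$ subtrees grafted on its baseline are independent copies of $T$. If $L\leq x$, all of them have value at most $x$. Therefore
\[
E[N;L\leq x]\leq\frac12\sum\nolimits_{h\geq0}(1-Q(x))^h=\frac1{2Q(x)} .
\]
Since $(j^{-\alpha}L_j)$ is tight, there is $\delta>0$ such that $P(L_j\leq x)\geq1/2$ whenever $j\leq\delta x^{2\gamma}$. By (\ref{size}), the left-hand side is then at least $x^{\gamma}/C$ for large $x$.
\end{proof}

\begin{lemma}\label{LemExp}
Let $x\geq1$ be such that $q:=Q(x)$ satisfies $2q^2\leq1$. Then
\begin{align}
E\big[(1+q^2)^N-1;L\leq x\big]&\leq q, \label{expN}\\
E\big[(1-2q^2)^N\big(2^{(L-x)/(2x)}-1\big)^+\big]&\leq\sqrt2\,q. \label{expL}
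\end{align}
Consequently $\sup_nE[2^{L_n/(2n^\alpha)}]<\infty$.
\end{lemma}

\begin{proof}
Let $d_h$ be the expectation in (\ref{expN}) restricted to trees of height less than $h$. Write $ab-1=(a-1)+(b-1)+(a-1)(b-1)$ and decompose at the root. This gives $d_{h+1}\leq q^2/2+(1-q)d_h+d_h^2/2$. As $d_0=0$, induction shows that $d_h\leq q$ for all $h$. Hence (\ref{expN}).

Call a signed tree \textit{minimal} if its value exceeds $x$ but the values of the two subtrees of its root do not. Its value is then at most $2x$, and
\[
P(T\text{ is minimal})=\tfrac12+\tfrac12(1-q)^2-(1-q)=q^2/2 .
\]
The weight $\varpi(\mathbf t):=2P(T=\mathbf t)$ is a product over internal vertices of factors $p/4$ or $(1-p)/4$. It is therefore multiplicative when a leaf is replaced by a tree. The minimal trees have total weight $q^2$.

Visit the vertices of $T$ from the leaves to the root. Whenever the current subtree at a vertex is minimal, cut it off and put a leaf in its place. Let $J$ be the number of cuts. The final tree has value at most $x$, so that $L\leq x+2xJ$. One recovers $T$ from the final tree by replacing each leaf by a \textit{stack}. Here a stack is either a single leaf, or a minimal tree whose leaves are replaced by stacks.

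Set $s=1-2q^2$. Give to a stack its weight $\varpi$, multiplied by $s$ for each leaf and by $2$ for each minimal tree used. If $z_h$ is the total weight of the stacks with at most $h$ levels, then $z_0=s$ and
\[
z_{h+1}=s+2\sum\nolimits_{\mathbf t\text{ minimal}}\varpi(\mathbf t)\,z_h^{N(\mathbf t)} .
\]
By induction $z_h\leq1$. Thus $E[s^N2^J]\leq P(L\leq x)\leq1$. Subtracting $E[s^N]=1-\sqrt2q$ gives (\ref{expL}).

Last, take $x=n^\alpha$ with $n$ large, so that $q\leq Cn^{-1/2}$. Restrict (\ref{expL}) to the event $\{n\leq N\leq2n\}$. It has probability at least $n^{-1/2}/C$, and $s^N\geq1/C$ on it. The final assertion follows from the stochastic monotonicity of $L_n$.
\end{proof}

\subsection{Letting the mass tend to infinity}

Set $Y:=X^{-1/\alpha}$ and $c:=E[X^\gamma]/\sqrt\pi$, which is finite by Lemma \ref{LemExp}. Let $\Pi(\dd m):=(2\sqrt\pi)^{-1}m^{-3/2}\dd m$ on $(0,\infty)$, so that $\int(1-e^{-\lambda m})\Pi(\dd m)=\sqrt\lambda$. For $\lambda\geq0$, $z>0$ and real $t$, define
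\begin{gather*}
V_\lambda(z):=\int e^{-\lambda m}P(m^\alpha X>z)\,\Pi(\dd m),\qquad U_\lambda:=\sqrt\lambda+V_\lambda,\\
g(t):=\int(e^{tm}-1)P(Y>m)\,\Pi(\dd m).
\end{gather*}
A change of variables gives
\begin{equation}
U_0(z)=cz^{-\gamma},\qquad U_\lambda(z)=z^{-\gamma}\big(c-g(-\lambda z^{2\gamma})\big). \label{Ug}
\end{equation}

\begin{proposition}\label{PropEq}
One has $Q(x)\sim cx^{-\gamma}$ as $x\to\infty$, and $g(c^2)\leq c$. The function $V_{2c^2}$ decays exponentially at $\infty$. For all $\lambda\geq0$,
\begin{equation}
p\,(U_\lambda*U_\lambda)'+(1-p)\,U_\lambda^2=\lambda\quad\text{on }(0,\infty). \label{main}
\end{equation}
\end{proposition}

\begin{proof}
For $0<s\leq1$, let $F(x):=E[s^N;L\leq x]$ and $u:=1-F$. Decomposing $T$ at its root, we get $2F=s+p(F*F)'+(1-p)F^2$ a.e. on $[1,\infty)$. Since $(u*u)'=1-2F+(F*F)'$, this means that
\begin{equation}
p\,(u*u)'+(1-p)\,u^2=1-s\quad\text{a.e. on }[1,\infty). \label{discrete}
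\end{equation}
Take $s=e^{-\lambda/n}$ and set
\[
U^{(n)}(z):=\sqrt n\,u(n^\alpha z)=\sqrt n\sum\nolimits_{j\geq1}P(N=j)\big(1-s^jP(L_j\leq n^\alpha z)\big).
\]
For fixed $z$ and $\lambda$, the last bracket is at most $C(1\wedge(j/n)^\alpha)$, because $E[L_j]\leq Cj^\alpha$. When $j/n\to m$, it converges to $1-e^{-\lambda m}P(m^\alpha X\leq z)$ for all but countably many $m$. As $\alpha>1/2$, dominated convergence gives $U^{(n)}(z)\to U_\lambda(z)$. The case $\lambda=0$ is the estimate on $Q$.

By Lemma \ref{LemQ} and (\ref{size}), $0\leq U^{(n)}(z)\leq Cz^{-\gamma}+\sqrt\lambda$. For $0<a<b$ and $n$ large, (\ref{discrete}) gives
\[
p\big[U^{(n)}*U^{(n)}\big]_a^b+(1-p)\int_a^b(U^{(n)})^2=n(1-s)(b-a).
\]
Dominated convergence applies again and yields (\ref{main}).

Finally, multiply (\ref{expN}) and (\ref{expL}) by $\sqrt n$ and take $x=n^\alpha$, so that $\sqrt nq\to c$. Fatou's lemma gives $g(c^2)\leq c$ and $(2^{(z-1)/2}-1)V_{2c^2}(z)\leq\sqrt2c$.
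\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMoments} and Corollary \ref{CorMean}]
Integrating (\ref{discrete}) over $[k,k+1]$ with $s=1$ shows that $q_k=Q(k)$. Hence $M=\sqrt\pi c=E[X^\gamma]$.

Since $g(c^2)<\infty$, the variable $Y$ has some exponential moments and, near $0$,
\[
g(t)=\sum\nolimits_{k\geq1}g_kt^k,\qquad g_k=\frac{E[Y^{k-1/2}]}{\sqrt\pi\,(2k-1)\,k!}.
\]
Insert this expansion in (\ref{Ug}) and (\ref{main}), and use
\[
(z^a*z^b)'=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}\,z^{a+b},\qquad a,b>-1 .
\]
For small $z$, the convolution $U_\lambda*U_\lambda$ is $z^{1-2\gamma}$ times a convergent power series in $\lambda z^{2\gamma}$, so it can be differentiated termwise. Identifying coefficients, we find
\begin{equation}
2cK_{0,k}\,g_k=\mathbf 1_{\{k=1\}}+\sum_{i=1}^{k-1}K_{i,k-i}\,g_ig_{k-i},\qquad k\geq1. \label{recg}
\end{equation}
So $g_k=a_k/(\sqrt\pi M^{2k-1})$. This is the announced formula, since $Y^{k-1/2}=X^{-(2k-1)\gamma}$. The numbers $E[Y^{k-1/2}]$, $k\geq0$, are the moments of the finite measure $y^{-1/2}P(Y\in\dd y)$. This measure has exponential moments, so they determine it.

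By (\ref{Ug}), the function $U$ of the corollary is $U_1$, which is analytic on $(0,\infty)$. Fubini's theorem gives $\int_0^\infty V_1=E[X]\Gamma(\alpha-1/2)/(2\sqrt\pi)$. The means converge by Lemma \ref{LemExp}.
\end{proof}

\section{The lower tail}

In this section $\tau\geq c^2$ denotes the radius of convergence of $g$. The integral defining $g$ is analytic on $\{\re t<\tau\}$. We show that $\tau$ is the only singularity on the boundary of this half-plane, describe $g$ near it, and conclude with a Tauberian argument. The complex variable $t$ always stays in a bounded set, on which constants may depend.

\subsection{Inverting the generator of the baseline}

For $s\geq0$, define $\psi(s)$ by $\mathcal Lz^{(2s-1)\gamma}=c\psi(s)z^{(2s-2)\gamma}$. By (\ref{beta}), $\psi(k)=K_{0,k}$ for integers $k$, and $\psi(s)\sim p\Gamma(1-\gamma)(2\gamma s)^\gamma$ as $s\to\infty$. Subtracting $\psi(0)=0$ and setting $1-y=e^{-\alpha x}$, we get
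\[
\psi(s)=\frac p2\int_0^\infty(1-e^{-sx})\,e^{-\alpha(1-\gamma)x}(1-e^{-\alpha x})^{-1-\gamma}\dd x .
\]
So $\psi$ is the Laplace exponent of a subordinator with a completely monotone L\'evy density of infinite mass. Such a subordinator has a completely monotone potential density (\cite{SSV}, Theorem 7.3). Hence there is a non-increasing function $G>0$ with
\[
\int_0^\infty e^{-sx}G(x)\,\dd x=\frac{1-p}{2c\,\psi(s)},\qquad s>0 .
\]
By Karamata's Tauberian theorem and the monotone density theorem \cite{BGT},
\[
G(x)\sim Ax^{\gamma-1}\text{ as }x\to0,\qquad A:=\frac{1-p}{2cp\,(2\gamma)^\gamma\,\Gamma(\gamma)\Gamma(1-\gamma)} .
\]
We also set
\begin{equation}
B:=\frac{\Gamma(2\gamma)}{A\,\Gamma(\gamma)^2}=\frac{c\,(2\gamma)^\gamma}{|\cos\pi\gamma|}, \label{B}
\end{equation}
where the second equality follows from (\ref{exponent}) and the reflection formula.

Let $w_t(z):=z^{-\gamma}g(tz^{2\gamma})$ and $R(t):=(t+p(w_t*w_t)'(1))/(1-p)$. The Taylor coefficients of $R$ are non-negative. Dividing (\ref{recg}) by $2c\psi(k)$ and summing, we obtain
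\begin{equation}
g(t)=\int_0^\infty G(x)\big(g(te^{-x})^2+R(te^{-x})\big)\,\dd x . \label{volterra}
\end{equation}
This holds for $0\leq t<\tau$, and then for $\re t<\tau$ by analyticity.

\begin{lemma}\label{LemUp}
One has $\tau<\infty$, and $|g(t)|\leq C(\tau-\re t)^{-\gamma}$ when $\re t<\tau$.
\end{lemma}

\begin{proof}
If $t>0$, $\delta\leq1$ and $te^\delta<\tau$, then (\ref{volterra}) gives $g(te^\delta)\geq\delta^\gamma g(t)^2/C$. So, once $g(t)$ is large, $g$ at least doubles when $\log t$ increases by $Cg(t)^{-1/\gamma}$, unless $\tau$ is reached first. Summing a geometric series, we get $\log(\tau/t)\leq Cg(t)^{-1/\gamma}$ whenever $g(t)$ is large. Since $g(t)\geq g_1t$, this proves that $\tau<\infty$, and gives the bound for $t\in[0,\tau)$. In general, $|g(t)|\leq g((\re t)^+)+C|t|^{1/2}$.
\end{proof}

As $g(0)=0$, it follows that
\begin{equation}
|g(te^{-v})|\leq Cv^{-\gamma}\quad\text{for all }v>0\text{ when }\re t\leq\tau. \label{ray}
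\end{equation}

We next use (\ref{volterra}) to extend $g$. An integration by parts gives
\[
(w_t*w_t)'(1)=2\int_0^{1/2}w_t(1-y)\,w_t'(y)\,\dd y-w_t(1/2)^2 .
\]
For $y\leq1/2$, both $w_t(y)$ and $w_t'(y)$ are analytic on $\{\re t<2\tau\}$, and $|w_t'(y)|\leq C|t|y^{\gamma-1}$ when $\re t\leq3\tau/2$. Hence
\[
R(t)=b(t)+\int_0^{2\gamma\log2}\ell(t,x)\,g(te^{-x})\,\dd x,
\]
where $b$ and $\ell(\cdot,x)$ are analytic on $\{\re t<3\tau/2\}$, with $|b(t)|\leq C|t|$ and $|\ell(t,x)|\leq Cx^{\gamma-1}$.

Along each ray from the origin, (\ref{volterra}) is thus a Volterra equation with locally integrable kernels and a polynomial nonlinearity. Let $\Omega$ be the set of $t$ with $\re t<3\tau/2$ such that it has a continuous solution on the segment $[0,t]$ which extends $g$. We use the standard consequences of Picard iteration (see e.g. \cite{GLS}, Chapters 12 and 13). The solution is unique, $\Omega$ is open, and the solution, still denoted by $g$, is analytic on $\Omega$. Moreover, if $\re t<3\tau/2$, $[0,t)\subset\Omega$ and $g$ is bounded on $[0,t)$, then $t\in\Omega$.

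Since $\gamma>1/2$, the convolution of $x^{\gamma-1}$ with itself is locally bounded. Therefore
\begin{equation}
\int_0^\infty G(x)|R(te^{-x})|\,\dd x\leq C+C\int_0^3|g(te^{-x})|\,\dd x,\qquad t\in\Omega. \label{rest}
\end{equation}
By (\ref{ray}), the right-hand side is bounded when $\re t<\tau$. For such $t$, set
\[
H(t):=\int_0^\infty G(x)|g(te^{-x})|^2\dd x .
\]

\begin{lemma}\label{LemCont}
There is $\varepsilon_0>0$ with the following property. If $\re t<\tau$, $\delta>0$ and $\delta^\gamma(1+H(t))\leq\varepsilon_0$, then $te^\delta\in\Omega$, and $|g|\leq C(1+H(t))$ on $[t,te^\delta]$.
\end{lemma}

\begin{proof}
Taking $\varepsilon_0$ small ensures that $e^\delta<3/2$. For $y\in[0,\delta]$ such that $te^y\in\Omega$, let $S(y)$ be the maximum of $|g|$ on $[t,te^y]$. Write (\ref{volterra}) at the point $te^y$ and split the integral of $g^2$ at $x=y$. Since $G$ is non-increasing, the part $x>y$ is at most $H(t)$ in modulus. The part $x<y$ is at most $C\delta^\gamma S(y)^2$. The term in $R$ is at most $C+C\delta S(y)$, by (\ref{rest}) and (\ref{ray}). So, for some $C_1\geq1$,
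\[
S(0)\leq H(t)+C_1,\qquad S(y)\leq H(t)+C_1+C_1\delta^\gamma S(y)^2 .
\]
If $4C_1^2\varepsilon_0<1$, the continuous function $S$ cannot reach $2(H(t)+C_1)$. The solution therefore extends up to $te^\delta$.
\end{proof}

\subsection{The singularities on the line $\re t=\tau$}

For real $\theta$ and $v>0$, set
\[
t_\theta:=\tau(1+i\theta),\qquad r_\theta(v):=B^{-1}v^\gamma g(t_\theta e^{-v}).
\]
The function $r_\theta$ is bounded. By Lemma \ref{LemUp} and Cauchy's estimates, all derivatives of $\sigma\mapsto r_\theta(e^{-\sigma})$ are bounded near $+\infty$.

As $v\to0$, the functions $v^{1-\gamma}G(vx)$ converge to $Ax^{\gamma-1}$ and are dominated by $C(1+x^{\gamma-1})$. By (\ref{B}), $ABx^{\gamma-1}(1+x)^{-2\gamma}$ is the density of $1/\beta-1$, where $\beta$ has the Beta$(\gamma,\gamma)$ law. Replacing $x$ by $vx$ in (\ref{volterra}) and in the definition of $H$, we get
\begin{equation}
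r_\theta(v)=E\big[r_\theta(v/\beta)^2\big]+o(1),\qquad v^\gamma H(t_\theta e^{-v})=B\,E\big[|r_\theta(v/\beta)|^2\big]+o(1). \label{fixed}
\end{equation}
Lemma \ref{LemCont} with $\delta=v$ then shows that
\begin{equation}
t_\theta\notin\Omega\ \Longrightarrow\ \liminf_{v\to0}E\big[|r_\theta(v/\beta)|^2\big]>0. \label{criterion}
\end{equation}

The rate in the next lemma is the one expected from the asymptotic analysis of Volterra equations in \cite{RO}. The point is to exclude oscillations. We do so with an energy in self-similar variables, in the spirit of Giga and Kohn \cite{GK}. The energy is of the type used by Londen \cite{Londen} for monotone kernels.

\begin{lemma}\label{LemReal}
$r_0(v)\to1$ as $v\to0$. In other words, $g(t)\sim B\tau^\gamma(\tau-t)^{-\gamma}$ as $t\uparrow\tau$.
\end{lemma}

\begin{proof}
By Pringsheim's theorem, $\tau\notin\Omega$. So $r_0$ is bounded away from $0$ near $0$, by (\ref{fixed}) and (\ref{criterion}). The density of $-\log\beta$ is
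\[
\kappa(s)=AB\,e^{-\gamma s}(1-e^{-s})^{\gamma-1},\qquad s>0,
\]
and it satisfies $\kappa'<0$. For a bounded function $f$ on $\mathbb R$, write $\kappa\star f(\sigma):=\int_0^\infty\kappa(s)f(\sigma-s)\dd s$. Let $\mathcal S$ be the set of smooth functions $\rho$ on $\mathbb R$, bounded together with each of their derivatives, such that $\inf\rho>0$ and $\rho=\kappa\star\rho^2$. By Ascoli's theorem and (\ref{fixed}), every sequence $\sigma_n\to\infty$ has a subsequence along which $\sigma\mapsto r_0(e^{-\sigma_n-\sigma})$ converges to an element of $\mathcal S$. It is enough to prove that $\mathcal S=\{1\}$.

If $f$ and $f'$ are bounded, an integration by parts gives
\[
(\kappa\star f)'(\sigma)=\int_0^\infty(f(\sigma)-f(\sigma-s))\,|\kappa'(s)|\,\dd s .
\]
Let $\rho\in\mathcal S$ and $\mathcal E_\rho:=\frac13\rho^3-\frac12\kappa\star\rho^4$. Applying this formula to $\rho^2$ and $\rho^4$, we find
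\[
\mathcal E_\rho'(\sigma)=\frac12\int_0^\infty\big(\rho(\sigma)^2-\rho(\sigma-s)^2\big)^2|\kappa'(s)|\,\dd s .
\]
So $\mathcal E_\rho$ is bounded and non-decreasing. It is constant only if $\rho$ is constant, that is, only if $\rho\equiv1$. Now any limit point of the translates of $\rho$ at $+\infty$ or at $-\infty$ belongs to $\mathcal S$ and has constant energy, hence equals $1$. Therefore $\mathcal E_\rho(\pm\infty)=-1/6$. Thus $\mathcal E_\rho$ is constant and $\rho\equiv1$.
\end{proof}

Introduce
\[
h(m):=\frac{e^{\tau m}P(Y>m)}{2\sqrt\pi\,m^{3/2}}\,\mathbf 1_{\{m\geq1\}},\qquad h_0(m):=\frac{B\tau^\gamma}{\Gamma(\gamma)}\,m^{\gamma-1}\mathbf 1_{\{m>0\}} .
\]
The function $\tilde g(t):=\int e^{(t-\tau)m}h(m)\dd m$ differs from $g$ by an entire function. The same transform of $h_0$ is $B\tau^\gamma(\tau-t)^{-\gamma}$.

\begin{lemma}\label{LemLine}
If $\theta\neq0$, then $t_\theta\in\Omega$.
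\end{lemma}

\begin{proof}
Let $S:=\limsup_{v\to0}|r_\theta(v)|$. We have $S\leq1$ by Lemma \ref{LemReal}, and $S\leq S^2$ by (\ref{fixed}). If $S=0$, the result follows from (\ref{criterion}). It remains to exclude $S=1$.

Suppose that $|r_\theta(v_n)|\to1$ for some $v_n\to0$. By (\ref{fixed}), $|r_\theta(v_n/\beta)|\to1$ in probability. By equicontinuity, $|r_\theta(2v_n)|\to1$. So there are complex numbers $\omega_n$ of modulus $1$ such that $|r_\theta(v_n)+\omega_nr_\theta(2v_n)|\to2$, and we may suppose that $\omega_n\to\omega$. Up to $o(1)$, this modulus is at most
\[
B^{-1}v_n^\gamma\int\big|e^{t_\theta(e^{-v_n}-1)m}+\omega_n2^\gamma e^{t_\theta(e^{-2v_n}-1)m}\big|\,h(m)\,\dd m .
\]
By Lemma \ref{LemReal} and the continuity theorem for Laplace transforms, the measures $e^{-\tau m/2}v^{\gamma-1}h(m/v)\dd m$ converge weakly to $e^{-\tau m/2}h_0(m)\dd m$ as $v\to0$. The last display therefore tends to
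\[
\frac{\tau^\gamma}{\Gamma(\gamma)}\int_0^\infty\big|e^{-t_\theta m}+\omega2^\gamma e^{-2t_\theta m}\big|\,m^{\gamma-1}\dd m .
\]
This is smaller than $2$, because the triangle inequality is strict for a.e. $m$ when $\theta\neq0$. We have reached a contradiction.
\end{proof}

\begin{lemma}\label{LemNear}
For $y\neq0$ in a bounded set and $0\leq u\leq1$, one has $|\tilde g(\tau-u+iy)|\leq C|y|^{-\gamma}$. The function $\epsilon(y):=\tilde g(\tau+iy)-B\tau^\gamma(-iy)^{-\gamma}$ is smooth on $\mathbb R\setminus\{0\}$ and, as $y\to0$,
\[
\epsilon(y)=o(|y|^{-\gamma}),\qquad\epsilon'(y)=o(|y|^{-\gamma-1}).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{LemUp} and \ref{LemReal} and Vitali's theorem,
\begin{equation}
u^\gamma g(\tau-u\zeta)\to B\tau^\gamma\zeta^{-\gamma}\quad\text{as }u\downarrow0, \label{vitali}
\end{equation}
locally uniformly on $\{\re\zeta>0\}$. Fix $\eta\in(0,1)$. By (\ref{vitali}), (\ref{ray}) and dominated convergence,
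\[
\lim_{\theta\to0}|\theta|^\gamma H(t_\theta e^{-\eta|\theta|})=AB^2\int_0^\infty x^{\gamma-1}\big(1+(x+\eta)^2\big)^{-\gamma}\dd x .
\]
This limit is bounded uniformly in $\eta$. We can thus choose $\eta$ so small that Lemma \ref{LemCont} applies to $t=t_\theta e^{-\eta|\theta|}$ and $\delta=2\eta|\theta|$, for all small $\theta\neq0$. It follows that, for small $y\neq0$, the disc with center $\tau+iy$ and radius $\eta|y|/4$ lies in $\Omega$, and $|g|\leq C|y|^{-\gamma}$ on it. Together with Lemmas \ref{LemUp} and \ref{LemLine}, this gives the first assertion and the smoothness of $\epsilon$. By Vitali's theorem again, (\ref{vitali}) extends to neighborhoods of $\zeta=\pm i$, with convergence of the derivatives. This gives the estimates on $\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{ThTails} (i)}

We follow the classical proof of the Wiener--Ikehara theorem. Let $\chi$ be a probability density in the Schwartz class whose Fourier transform $\hat\chi$ has compact support. Damp $h$ and $h_0$ by $e^{-um}$, apply Fourier inversion to $\chi$, and let $u\downarrow0$, using the bound of Lemma \ref{LemNear}. This yields
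\[
\int(h-h_0)(m+x)\,\chi(x)\,\dd x=\frac1{2\pi}\int\hat\chi(y)\,\epsilon(y)\,e^{-imy}\,\dd y .
\]
The right-hand side is $o(m^{\gamma-1})$ as $m\to\infty$: bound it directly on $\{|y|\leq1/m\}$ and integrate by parts elsewhere. Hence
\[
\int h(m+x)\chi(x)\,\dd x\sim h_0(m).
\]

Now $h(m+x)\leq e^{\tau x}h(m)$ for $m\geq1$ and $x\geq0$. Given $\varepsilon\in(0,1)$, first choose $\chi$ with mass at least $1-\varepsilon$ on $[-\varepsilon,0]$. We get $\limsup h/h_0\leq e^{\tau\varepsilon}/(1-\varepsilon)$. So $\limsup h/h_0\leq1$, and $h\leq Ch_0$ everywhere. Then choose $\chi$ with mass at least $1-\varepsilon$ on $[0,\varepsilon]$. We get $1\leq e^{\tau\varepsilon}\liminf h/h_0+C\varepsilon$. Therefore $h\sim h_0$, that is,
\[
P(Y>m)\sim\frac{2\sqrt\pi B\tau^\gamma}{\Gamma(\gamma)}\,m^{\gamma+1/2}e^{-\tau m}.
\]
The same equivalent then holds for $P(Y\geq m)$. Taking $m=x^{-2\gamma}$ and using (\ref{B}) gives the stated formula. It also follows that $g_k\sim B\tau^{-k}k^{\gamma-1}/\Gamma(\gamma)$, whence $M^2a_k/a_{k+1}=g_k/g_{k+1}\to\tau$. \ \rule{0.5em}{0.5em}

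\section{The upper tail}

Let $\varphi(\theta):=E[e^{\theta X}]$. We extend $V_\lambda$ to $\re\lambda>0$ by its defining formula, and note that
\begin{equation}
|V_\lambda|\leq V_{\re\lambda}\leq U_0,\qquad|V_\lambda-U_0|\leq C|\lambda|^{1/2}. \label{Vbounds}
\end{equation}
Our tool is the joint transform of the mass and the value of an immigrant,
\[
\Phi(\theta,\lambda):=\int e^{-\lambda m}(\varphi(\theta m^\alpha)-1)\,\Pi(\dd m)=\theta\int_0^\infty e^{\theta z}V_\lambda(z)\,\dd z .
\]
It satisfies $\Phi(b\theta,b^{1/\alpha}\lambda)=b^\gamma\Phi(\theta,\lambda)$ for $b>0$. Since $V_{2c^2}$ decays exponentially,
\[
\Lambda:=\inf\{\lambda>0:\Phi(1,\lambda)<\infty\}
\]
is finite. In particular $\varphi$ is entire. For $j=1,2$, set
\[
\mathcal O_j:=\big\{(\theta,\lambda)\in\mathbb C^2:\re\lambda>\Lambda\,((\re\theta)^+/j)^{1/\alpha}\big\}.
\]
Then $\Phi$ is analytic on $\mathcal O_1$. For $\theta,\lambda>0$ we have $(e^{\theta z}-1)V_\lambda(z)\leq\Phi(\theta,\lambda)$. With (\ref{Vbounds}), this shows that
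\[
D(\theta,\lambda):=\lambda+p(1-p)\,\theta\int_0^\infty\big(e^{\theta z}V_\lambda(z)^2-U_0(z)^2\big)\,\dd z
\]
is analytic on $\mathcal O_2$. Moreover $D(b\theta,b^{1/\alpha}\lambda)=b^{1/\alpha}D(\theta,\lambda)$.

\begin{lemma}\label{LemD}
Let $f(\theta,\lambda):=\sqrt\lambda-p\Phi(\theta,\lambda)$.

$\mathrm{(i)}$ $f^2=D$ on $\mathcal O_1$.

$\mathrm{(ii)}$ $\Lambda>0$, $D(1,\Lambda)=0$ and $d:=\partial_\lambda D(1,\Lambda)>0$.

$\mathrm{(iii)}$ $D$ has no other zero with $\re\theta=1$ and $\re\lambda\geq\Lambda$.
\end{lemma}

\begin{proof}
(i) By analyticity, we may take $\theta<0<\lambda$. Subtracting from (\ref{main}) its case $\lambda=0$, we get
\[
p(V_\lambda*V_\lambda-U_0*U_0)'+2\sqrt\lambda\,V_\lambda+(1-p)(V_\lambda^2-U_0^2)=0 .
\]
Multiply by $\theta e^{\theta z}$ and integrate. By (\ref{Vbounds}) there is no boundary term at $0$, so
\[
-p\Phi^2+pc^2\Gamma(1-\gamma)^2|\theta|^{2\gamma}+2\sqrt\lambda\,\Phi+(1-p)\theta\int_0^\infty e^{\theta z}(V_\lambda^2-U_0^2)\,\dd z=0 .
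\]
By (\ref{exponent}), the second term equals $(1-p)\theta\int_0^\infty(e^{\theta z}-1)U_0^2\,\dd z$. This is (i).

(ii) Suppose that $\Lambda=0$. Then (i) holds for $\lambda=1$ and all $\theta>0$. Splitting the integral in $D$ at $z=1$, we get $p\Phi^2\leq C\Phi+C\theta^2e^\theta$. For large $\theta$, this contradicts $\Phi\geq V_1(1)(e^\theta-1)$. So $\Lambda>0$, and $(1,\Lambda)\in\mathcal O_2$.

The Laplace transform of a non-negative function is singular at its abscissa of convergence. Hence $f(1,\cdot)$ is singular at $\Lambda$, while its square is analytic there. So $D(1,\cdot)$ has at $\Lambda$ a zero of odd order. The order is $1$, because $\partial_\lambda f(1,\lambda)\geq1/(2\sqrt\lambda)$ for $\lambda>\Lambda$.

(iii) By (ii) and monotone convergence, $\Phi(1,\Lambda)=\sqrt\Lambda/p$. So $f$ is continuous on $\{\re\theta=1,\re\lambda\geq\Lambda\}$, and (i) holds on this set. Write
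\[
f(\theta,\lambda)=(1-p)\sqrt\lambda+p\int\big(1-e^{-\lambda m}\varphi(\theta m^\alpha)\big)\,\Pi(\dd m).
\]
We see that $\re f(\theta,\lambda)\geq f(1,\re\lambda)\geq0$. The first inequality is strict if $\lambda$ is not real, since then $\re\sqrt\lambda>\sqrt{\re\lambda}$. It is strict if $\lambda$ is real and $\theta\neq1$, since then $\re\varphi(\theta m^\alpha)<\varphi(m^\alpha)$ for a.e. $m$. The second is strict if $\re\lambda>\Lambda$.
\end{proof}

\begin{lemma}\label{LemPhi}
For all sufficiently small $y_1>0$ and all $y_2>y_1$, there is $\varepsilon'>0$ such that, as $m\to\infty$, uniformly in $y$,
\[
\varphi((1+iy)m^\alpha)=
\begin{cases}
p^{-1}\sqrt d\,\exp\big(\Lambda(1+iy)^{1/\alpha}m\big)(1+O(1/m))&\text{if }|y|\leq y_1,\\
O(e^{(\Lambda-\varepsilon')m})&\text{if }y_1\leq|y|\leq y_2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\theta$ stay in a small neighborhood of the segment $1+i[-y_2,y_2]$, and let $\re\lambda\geq\Lambda/2$. Such pairs lie in $\mathcal O_2$, as $\alpha<1$. Split the integral in $D$ at $z=|\lambda|^{-\alpha}$ and $z=1$, and use (\ref{Vbounds}). This gives $D-\lambda=O(|\lambda|^{1-\alpha})$ as $|\lambda|\to\infty$. In particular, the zeros of $D$ stay in a bounded set. By Cauchy's estimates, $\partial_\theta D=O(|\lambda|^{1-\alpha})$. Homogeneity gives $\lambda\partial_\lambda D+\alpha\theta\partial_\theta D=D$, whence $\partial_\lambda D=1+O(|\lambda|^{-\alpha})$. For the branch $f=\sqrt D$, which is equivalent to $\sqrt\lambda$ at infinity, we deduce that
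\[
\partial_\lambda f-\frac1{2\sqrt\lambda}=O(|\lambda|^{-1/2-\alpha}).
\]
This function is therefore integrable at infinity along vertical lines. For $\theta=1+iy$ and $\re\lambda>\Lambda$, it is the Laplace transform of $p(\varphi(\theta m^\alpha)-1)/(2\sqrt{\pi m})$. We invert the transform and move the line of integration to the left.

If $y_1\leq|y|\leq y_2$, Lemma \ref{LemD} (iii) and compactness provide $\varepsilon'\in(0,\Lambda/2)$ such that $D(\theta,\cdot)$ has no zero in $\{\re\lambda\geq\Lambda-\varepsilon'\}$. Integrating along $\re\lambda=\Lambda-\varepsilon'$ gives the second estimate.

By homogeneity, the zeros of $D$ near $(1,\Lambda)$ are given by $\lambda=\lambda_\theta:=\Lambda\theta^{1/\alpha}$, and $\partial_\lambda D=d$ at these zeros. By compactness, there is $\varepsilon\in(0,\Lambda/4)$ such that, for $|y|$ small, $\re\lambda_\theta\geq\Lambda-\varepsilon$ and $\lambda_\theta$ is the only zero in $\{\re\lambda\geq\Lambda-2\varepsilon\}$. We integrate along the line $\re\lambda=\Lambda-2\varepsilon$ and along both sides of the horizontal cut joining it to $\lambda_\theta$. The line contributes $O(e^{(\Lambda-2\varepsilon)m})$. On the cut,
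\[
\partial_\lambda f=\tfrac12\sqrt d\,(\lambda-\lambda_\theta)^{-1/2}\big(1+O(|\lambda-\lambda_\theta|)\big),
\]
so it contributes $\frac12\sqrt d\,(\pi m)^{-1/2}e^{\lambda_\theta m}(1+O(1/m))$. This gives the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThTails} (ii)]
Let $m:=(\alpha x/\Lambda)^{1/(1-\alpha)}$, so that $m^\alpha x=\Lambda m/\alpha$. Let $E_m$ be the expectation under the probability with density $e^{m^\alpha X}/\varphi(m^\alpha)$, and set $W:=m^\alpha(X-x)$. Then
\[
P(X>x)=\varphi(m^\alpha)\,e^{-\Lambda m/\alpha}\,E_m\big[e^{-W}\mathbf 1_{\{W>0\}}\big].
\]
Set $s^2:=\Lambda(1-\alpha)/\alpha^2$. By Lemma \ref{LemPhi},
\[
E_m[e^{iyW}]=\exp\big(-m(s^2y^2/2+O(|y|^3))\big)(1+O(1/m))\quad\text{for }|y|\leq y_1,
\]
and this characteristic function is exponentially small for $y_1\leq|y|\leq y_2$. Fourier inversion then gives $\sqrt{2\pi s^2m}\,E_m[\chi(W)]\to\int\chi$ for every continuous integrable $\chi$ whose Fourier transform has compact support. The function $e^{-w}\mathbf 1_{\{w>0\}}$ lies between two such functions with arbitrarily close integrals \cite{GV}, so the convergence holds for it too. Therefore
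\begin{equation}
P(X>x)\sim\frac{\alpha\sqrt d}{p\sqrt{2\pi\Lambda(1-\alpha)m}}\exp\Big(-\frac{1-\alpha}{\alpha}\Lambda m\Big),\qquad m=\Big(\frac{\alpha x}{\Lambda}\Big)^{1/(1-\alpha)}. \label{final}
\end{equation}
This is the stated equivalent.
\end{proof}

\section{Small values of $p$}

Let $\mathcal H$ be $\sqrt{2/\pi}$ times the maximum of a normalized Brownian excursion. Up to a constant factor, this is the height of the Brownian continuum random tree. For all $s$ (see \cite{BPY}),
\[
E[\mathcal H^s]=E[\mathcal H^{1-s}]=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
The laws of Theorem \ref{ThMoments} deform this classical law, and (\ref{reca}) deforms Euler's recursion for the numbers $\zeta(2k)$.

\begin{corollary}
As $p\to0$, $M^{-1/\gamma}X(p)\overset{\mathrm{law}}{\rightarrow}\mathcal H$.
\end{corollary}

\begin{proof}
By (\ref{exponent}), $\gamma\to1$ and $p\Gamma(1-\gamma)\to1/2$. So $K_{0,k}\to k+1/2$ and $K_{i,j}\to1$ for $i,j,k\geq1$. In particular $a_1\to\pi/3$. Euler's identity
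\[
(k+1/2)\,\zeta(2k)=\sum\nolimits_{i=1}^{k-1}\zeta(2i)\zeta(2k-2i),\qquad k\geq2,
\]
shows by induction that $a_k\to2\pi^{-k}\zeta(2k)$. Set $\tilde Y:=M^2Y$. By Theorem \ref{ThMoments},
\[
E[\tilde Y^{k-1/2}]\to E[\mathcal H^{1-2k}]\quad\text{for all }k\geq0.
\]
These limits are at most $C^kk!$. By the method of moments, the probability measures $y^{-1/2}P(\tilde Y\in\dd y)$ converge weakly on $[0,\infty)$ to $y^{-1/2}P(\mathcal H^{-2}\in\dd y)$. Their means are bounded, so we may multiply them by $y^{1/2}$. Thus $\tilde Y$ converges in law to $\mathcal H^{-2}$. Finally, $M^{-1/\gamma}X=\tilde Y^{-\alpha}$ and $\alpha\to1/2$.
\end{proof}

\section{Appendix: proof of Proposition \ref{PropAC}}

We use the discrete form of Aldous's decomposition of the Brownian tree into three parts \cite{Aldous}. Condition $T$ on $N=n$, mark two distinct uniform leaves, and let $v$ be the vertex at which they branch. Call $\mathbf t_1,\mathbf t_2$ the two subtrees of $v$, and $\mathbf t_0$ the tree obtained by replacing the subtree at $v$ by a marked leaf. Let $n_0,n_1,n_2$ be their numbers of leaves, whose sum is $n+1$.

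There are $\binom{2j-2}{j-1}$ binary trees with $j$ leaves one of which is marked. So $(n_0-1,n_1-1,n_2-1)$ has the Dirichlet-multinomial law with parameters $(1/2,1/2,1/2)$. Given these sizes, the three marked trees are independent and uniform, and all signs are independent. Let $I_n$ be the largest size of a positive set of leaves of $\mathbf t_0$ that contains the marked leaf. Then
\[
L=\max\big(L(\mathbf t_0),\ I_n-1+L(\mathbf t_1)\diamond L(\mathbf t_2)\big),
\]
where $L(\mathbf t_1)\diamond L(\mathbf t_2)$ is the sum or the maximum of the two values, according to the sign of $v$.

The sequence $n^{-\alpha}I_n$ is tight. Given $n_0$, the tree $\mathbf t_0$ is independent of $\mathbf t_1$, $\mathbf t_2$ and the sign of $v$. Passing to the limit along a subsequence, we obtain from Theorem \ref{ThKnown} that
\[
X\overset{\mathrm{law}}{=}\max\big(\Delta^\alpha X_0,\ I+(1-\Delta)^\alpha Z\big),\qquad Z:=(\xi^\alpha X_1)\diamond((1-\xi)^\alpha X_2).
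\]
Here $\Delta$ and $\xi$ have the laws Beta$(1/2,1)$ and Beta$(1/2,1/2)$, and the $X_i$ are distributed as $X$. The variable $X_0$ is independent of $\Delta$. The variables $\xi,X_1,X_2$, the sign and the pair $(I,\Delta)$ are independent.

The first term of the maximum is absolutely continuous, because $\Delta$ is. Given $X_1$, $X_2$ and the sign, $Z$ is a piecewise analytic function of $\xi$. Since $0<\alpha<1$, this function is constant on no interval. So $Z$ is absolutely continuous, and hence so is the second term. The maximum of two absolutely continuous variables is absolutely continuous, whatever their joint law. \ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{ABBDS} \textsc{A. Adhikari, J. Borga, T. Budzinski, W. Da Silva, D. S\'enizergues}, The longest increasing subsequence of Brownian separable permutons, arXiv:2506.19123 (2025).

\bibitem{Aldous} \textsc{D. Aldous}, Recursive self-similarity for random trees, random triangulations and Brownian excursion, \emph{Ann. Probab.}, \textbf{22} (1994), pp. 527--545.

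\bibitem{BDJ} \textsc{J. Baik, P. Deift, K. Johansson}, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.}, \textbf{12} (1999), pp. 1119--1178.

\bibitem{BBDFGMP} \textsc{F. Bassino, M. Bouvel, M. Drmota, V. F\'eray, L. Gerin, M. Maazoun, A. Pierrot}, Linear-sized independent sets in random cographs and increasing subsequences in separable permutations, \emph{Comb. Theory}, \textbf{2} (2022); arXiv:2104.07444.

\bibitem{BBFGP} \textsc{F. Bassino, M. Bouvel, V. F\'eray, L. Gerin, A. Pierrot}, The Brownian limit of separable permutations, \emph{Ann. Probab.}, \textbf{46} (2018), pp. 2134--2189.

\bibitem{BPY} \textsc{P. Biane, J. Pitman, M. Yor}, Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions, \emph{Bull. Amer. Math. Soc.}, \textbf{38} (2001), pp. 435--465.

\bibitem{BGT} \textsc{N.H. Bingham, C.M. Goldie, J.L. Teugels}, \emph{Regular Variation}, Cambridge University Press, 1989.

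\bibitem{BDG} \textsc{J. Borga, W. Da Silva, E. Gwynne}, Power-law bounds for increasing subsequences in Brownian separable permutons and homogeneous sets in Brownian cographons, \emph{Adv. Math.}, \textbf{439} (2024); arXiv:2303.17030.

\bibitem{BFW} \textsc{J. Borga, V. F\'eray, P. Winkler}, Permutons, arXiv:2611.12104 (2026).

\bibitem{GK} \textsc{Y. Giga, R.V. Kohn}, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.}, \textbf{38} (1985), pp. 297--319.

\bibitem{GV} \textsc{S.W. Graham, J.D. Vaaler}, A class of extremal functions for the Fourier transform, \emph{Trans. Amer. Math. Soc.}, \textbf{265} (1981), pp. 283--302.

\bibitem{GLS} \textsc{G. Gripenberg, S.-O. Londen, O. Staffans}, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{Haas} \textsc{B. Haas}, Fragmentation processes with an initial mass converging to infinity, \emph{J. Theoret. Probab.}, \textbf{20} (2007), pp. 721--758.

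\bibitem{Londen} \textsc{S.-O. Londen}, On a nonlinear Volterra integral equation, \emph{J. Differential Equations}, \textbf{14} (1973), pp. 106--120.

\bibitem{Maazoun} \textsc{M. Maazoun}, On the Brownian separable permuton, \emph{Combin. Probab. Comput.}, \textbf{29} (2020), pp. 241--266.

\bibitem{RO} \textsc{C.A. Roberts, W.E. Olmstead}, Growth rates for blow-up solutions of nonlinear Volterra equations, \emph{Quart. Appl. Math.}, \textbf{54} (1996), pp. 153--159.

\bibitem{SSV} \textsc{R.L. Schilling, R. Song, Z. Vondra\v{c}ek}, \emph{Bernstein Functions}, second edition, De Gruyter, Berlin 2012.

\end{thebibliography}
\end{document}
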